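\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{question}[proposition]{Question}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Virtually simple Anosov representations into $\PSL(2,\Cb)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
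Bowditch and Goldman expect simple closed curves to recognize the quasifuchsian representations of a closed surface group. We prove that they do so after passing to a single finite cover, among all representations whose simple closed curves have translation length at least $\eps$. The cover depends only on the genus and on $\eps$. We also prove that every representation into $\PSL(2,\Cb)$ which is not discrete and faithful has an $\eps$-short curve with a uniformly bounded number of self-intersections. The original question, with no cover and no lower bound, remains open.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a closed connected oriented surface of genus at least $2$ and let $\Gamma=\pi_1(S)$. Given a semisimple Lie group $G$, one would like to know where the action of $\Out(\Gamma)$ on the character variety $\chi(\Gamma,G)$ is properly discontinuous. Anosov representations provide one domain of discontinuity. Tholozan and Wang \cite{TW} studied a second one, modelled on Minsky's primitive stable representations \cite{Min13}. It consists of the \emph{simple Anosov} representations, which are only required to be Anosov along the Birman--Series set, that is, the closure of the simple closed geodesics.

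They showed that the second domain is strictly larger than the first for $\SL(d,\Cb)$, $d\geq 4$. The same is now known for $\mathsf{PU}(2,1)\subset \PSL(3,\Cb)$, by work of Remfort-Aurat \cite{RA}, and for the isometry group of $\Hb^n$, $n\geq 4$, by work of Minsky and Wang \cite{MW}.

The case $d=2$ of \cite[Question 1.6]{TW} is expected to be different. Bowditch \cite[Question B]{Bow} asked whether linear growth of the lengths of simple curves forces a representation into $\PSL(2,\Cb)$ to be discrete and faithful. Goldman conjectured that the quasifuchsian representations form the largest domain of discontinuity (see \cite{Gol,Can15}). By results of Souto--Storm \cite{SS} and Lee \cite{Lee}, this domain cannot be extended across its boundary. The difficulty lies with the non-discrete representations away from that boundary, and they are the subject of this paper.

From now on $G=\PSL(2,\Cb)$, and $\ell(g)=\inf_{p\in\Hb^3}d(p,gp)$ is the translation length of $g\in G$. A representation into $G$ is simple Anosov if its adjoint representation is simple $1$-Anosov in the sense of \cite{TW}.

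\begin{definition}
A representation $\rho:\Gamma\to G$ is \emph{$\eps$-thick} if $\ell(\rho(\gamma))\geq\eps$ for every essential simple closed curve $\gamma$. It is \emph{wandering} if its class has a neighbourhood $V\subset\chi(\Gamma,G)$ such that $\psi V\cap V\neq\emptyset$ for only finitely many $\psi\in\Out(\Gamma)$.
\end{definition}

Every point of a domain of discontinuity is wandering. In particular simple Anosov representations are wandering \cite[Proposition 1.2]{TW}, and each of them is $\eps$-thick for some $\eps>0$. Our main result is a virtual form of Goldman's conjecture, uniform over the thick part of the character variety:

\begin{theorem}\label{t-virtual}
For every $\eps>0$ there is a characteristic subgroup $\Gamma'\subset\Gamma$ of finite index such that the following are equivalent for every $\eps$-thick representation $\rho:\Gamma\to\PSL(2,\Cb)$:
\begin{itemize}
\item[(1)] $\rho$ is quasifuchsian;
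\item[(2)] $\rho|_{\Gamma'}$ is simple Anosov;
\item[(3)] $\rho|_{\Gamma'}$ is wandering for the action of $\Out(\Gamma')$ on $\chi(\Gamma',G)$.
\end{itemize}
\end{theorem}

The point is that $\Gamma'$ does not depend on $\rho$, although the $\eps$-thick representations form a non-compact set, even modulo $\Out(\Gamma)$ if one asks that the orbit be followed to infinity.\footnote{More precisely, every $\eps$-thick orbit meets a fixed compact set, but it may return to that set infinitely often or arbitrarily many times, and non-discrete representations accumulate on the discrete ones inside it.} In the language of restricted Anosov representations, the theorem reads as follows.

\begin{corollary}\label{c-subflow}
For every $\eps>0$, the geodesic flow of $S$ has a closed subflow $\mathcal F$ of Hausdorff dimension $1$, invariant under the mapping class group, such that an $\eps$-thick representation is quasifuchsian if and only if it is Anosov in restriction to $\mathcal F$.
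\end{corollary}

Our second theorem concerns all representations. Minsky asked whether a non-injective representation into $\PSL(2,\Cb)$ must kill a simple closed curve. Cooper and Manning \cite{CM} showed that it need not. Louder \cite{Lou} found, for each $k$, non-injective representations which send every essential curve with at most $k$ self-intersections to a loxodromic element. We show that these elements cannot all be uniformly loxodromic:

\begin{theorem}\label{t-loop}
For every $\eps>0$ there is an integer $k$ with the following property. If $\rho:\Gamma\to\PSL(2,\Cb)$ is not discrete and faithful, then $\ell(\rho(\gamma))<\eps$ for some essential closed curve $\gamma$ with at most $k$ self-intersections.
\end{theorem}

Thus finitely many topological types of curves cut out the Kleinian surface groups of bounded geometry inside the whole character variety:

\begin{corollary}\label{c-finite}
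Let $\eps$ be small enough in terms of the genus, and let $k$ be as above. A representation is discrete and faithful with injectivity radius at least $\eps/2$ if and only if every essential closed curve with at most $k$ self-intersections has translation length at least $\eps$.
\end{corollary}

Neither theorem follows from compactness alone. Compactness shows that a counterexample would look, in each bounded marking, very much like a Kleinian surface group. But that group may be degenerate, and then it is a limit of non-discrete representations. The main step is a local-to-global principle (Theorem \ref{t-local}): a representation which is close to a Kleinian surface group in \emph{all} of its bounded markings is discrete. To prove it, we build from the markings a graph that plays the role of the convex hull, before knowing that the group is discrete.

This graph is a coarse version of Minsky's model for manifolds of bounded geometry \cite{Min93}. The passage from local to global quasi-geodesics is also the mechanism behind the stability of primitive stable representations \cite{Min13}. For Theorem \ref{t-virtual} we use in addition Ghys' commutator argument \cite{Ghy}, which Rebelo and Roeder \cite{RR} applied to the character varieties of the four-holed sphere.

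\subsection{Further results and open questions}

Theorem \ref{t-virtual} falls short of Goldman's conjecture in two respects: it needs a cover, and the cover depends on $\eps$. Our proofs give no bound on its degree, nor on $k$.

\subsubsection{Removing the cover}
For simple Anosov representations, the whole problem lies in covers of degree two.

\begin{proposition}\label{p-double}
The following statements, each taken over all closed oriented hyperbolic surfaces, are equivalent:
\begin{itemize}
\item[(1)] every simple Anosov representation into $\PSL(2,\Cb)$ is quasifuchsian;
\item[(2)] the restriction of a simple Anosov representation into $\PSL(2,\Cb)$ to a subgroup of index $2$ is simple Anosov.
\end{itemize}
\end{proposition}

A positive answer to the next question would prove both.

\begin{question}
Does Theorem \ref{t-loop} hold with $k=0$?
\end{question}

\subsubsection{Short curves}
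Thickness guarantees that a ball of given radius in the convex core can be seen from a single marking. This fails near a Margulis tube, where geometric limits are larger than algebraic limits.

\begin{question}
Can the subgroup $\Gamma'$ in Theorem \ref{t-virtual} be chosen independently of $\eps$?
\end{question}

\subsection{Structure of the paper}
Section \ref{s-thick} collects what we need about thick representations and Kleinian surface groups. Section \ref{s-local} proves the local-to-global principle. In Section \ref{s-construction} we construct, near any representation that is not discrete and faithful, mapping classes of a finite cover which act almost trivially. Section \ref{s-mcg} deduces the results stated above.

\section{Thick representations and Kleinian surface groups}\label{s-thick}

We fix $\eps>0$, a point $o\in\Hb^3$, and a standard generating set $\mathcal S$ of $\Gamma$, whose elements represent simple closed curves. Constants may depend on these choices. Automorphisms of $\Gamma$ are induced by homeomorphisms of $S$, so they preserve self-intersection numbers and thickness.

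\subsection{Frames}

\begin{definition}
A \emph{frame} is a pair $(\phi,p)\in\Aut(\Gamma)\times\Hb^3$. Its \emph{size} for a representation $\rho$ is
\[|\phi,p|_\rho=\max_{s\in\mathcal S}d\big(p,\rho(\phi(s))\,p\big)~.\]
If $g\in G$ sends $p$ to $o$, the representation $g\,(\rho\circ\phi)\,g^{-1}$ is a \emph{normalization} of $\rho$ at this frame.
\end{definition}

\begin{lemma}\label{l-frame}
There is a constant $R_0$ with the following property. Let $\rho$ be $\eps$-thick, let $j$ be Fuchsian, and let $f:\Hb^2\to\Hb^3$ be a $1$-Lipschitz $(j,\rho)$-equivariant map. Then for every $x\in\Hb^2$ there is $\phi\in\Aut(\Gamma)$ with $|\phi,f(x)|_\rho\leq R_0$. Moreover, every $\eps$-thick representation has a frame of size at most $R_0$.
\end{lemma}

\begin{proof}
We have $\ell(j(\gamma))\geq\ell(\rho(\gamma))$ for all $\gamma$. A shortest closed geodesic of $j(\Gamma)\backslash\Hb^2$ is simple, so it has length at least $\eps$. By Mumford's theorem, the pointed hyperbolic surfaces with this property form a compact family. Hence there are a uniform constant $R_0$ and an automorphism $\phi$ with $d(x,j(\phi(s))x)\leq R_0$ for all $s\in\mathcal S$. Now apply $f$.

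For the last assertion, Deroin and Tholozan \cite{DT} proved that every representation into $G$ admits such a pair $(j,f)$.
\end{proof}

We set $R=R_0+1$.

\subsection{Kleinian surface groups}
We call a representation \emph{Kleinian} if it is discrete and faithful. We will use the following known results.

\begin{itemize}
\item[(K1)] Kleinian representations form a closed subset of $\Hom(\Gamma,G)$ (Chuckrow, J{\o}rgensen \cite{Jor}).
\item[(K2)] There is $\eps_0>0$, depending only on the genus, such that in a Kleinian representation every non-trivial element of translation length less than $\eps_0$ is a power of a simple element. This includes the parabolic elements (\cite{Thu,Bon,Ota}).
\item[(K3)] If Kleinian representations $\sigma_n$ converge to $\sigma$ and $\sigma$ has no parabolics, then the convergence is strong. In particular, every limit of elements $\sigma_n(\gamma_n)$ lies in $\sigma(\Gamma)$ (\cite[\S 9.2]{Thu} with \cite{Bon}; see also \cite{AC}).
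\item[(K4)] (Filling theorem.) There is $D_0=D_0(\eps)$ such that, for every $\eps$-thick Kleinian $\sigma$, each point of the convex hull of the limit set is within distance $D_0$ of the image of a $1$-Lipschitz $(j,\sigma)$-equivariant map $\Hb^2\to\Hb^3$, for some Fuchsian $j$ (\cite[\S 9.5]{Thu}, \cite{Can96}, \cite{Min93}).
\item[(K5)] A Kleinian representation without parabolics is either quasifuchsian or has infinitely many simple closed curves of bounded translation length (\cite{Bon}).
\item[(K6)] Every Kleinian representation is a limit of quasifuchsian ones (\cite{BCM}).
\end{itemize}

By (K2), an $\eps$-thick Kleinian representation has no parabolics. The next two propositions say that its frames of bounded size form a uniform coarse model of the convex hull.

\begin{proposition}\label{p-convex}
There is a constant $D$ with the following property. Let $\sigma$ be an $\eps$-thick Kleinian representation, and let $(\phi,p)$, $(\phi',p')$ be frames of size at most $R+1$. Then for every $x\in[p,p']$ there is a frame $(\psi,q)$ of size at most $R_0$ with $d(x,q)\leq D$.
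\end{proposition}

\begin{proof}
Take $s\in\mathcal S$. The element $g=\sigma(\phi(s))$ is loxodromic with $\ell(g)\geq\eps$. If $A$ is its axis, then
\[\sinh\frac{d(p,gp)}{2}\geq\cosh d(p,A)\cdot\sinh\frac{\ell(g)}{2}~.\]
Hence $p$ is within a uniform distance $D_1$ of the convex hull. The same holds for $p'$, and therefore for $x$, by convexity. By (K4) and Lemma \ref{l-frame}, we can take $D=D_0+D_1$.
\end{proof}

\begin{proposition}\label{p-proper}
For every $r>0$ there is a finite set $\Phi\subset\Aut(\Gamma)$ with the following property. If $\sigma$ is an $\eps$-thick Kleinian representation and $(\phi,p)$, $(\psi,q)$ are frames of size at most $R+1$ with $d(p,q)\leq r$, then $\phi^{-1}\psi\in\Phi$.
\end{proposition}

\begin{proof}
After normalizing, we may assume that $(\phi,p)=(\id,o)$. Then $\sigma$ lies in the set $\mathcal K'$ of $\eps$-thick Kleinian representations with $|\id,o|_\sigma\leq R+1$, which is compact by (K1). For $s\in\mathcal S$, the element $\sigma(\psi(s))$ moves $o$ by at most $T=R+1+2r$. So it is enough to show that only finitely many $\gamma\in\Gamma$ satisfy $d(o,\sigma(\gamma)o)\leq T$ for some $\sigma\in\mathcal K'$.

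Otherwise there are distinct elements $\gamma_n$ and representations $\sigma_n\to\sigma$ in $\mathcal K'$ such that $\sigma_n(\gamma_n)$ converges. By (K3) the limit is $\sigma(\gamma)$ for some $\gamma\in\Gamma$. For large $n$ the element $\delta_n=\gamma^{-1}\gamma_n$ is non-trivial, and $\sigma_n(\delta_n)\to 1$. The center of $\Gamma$ is trivial, so along a subsequence $\delta_n$ fails to commute with a fixed $s\in\mathcal S$. Then $\sigma_n(\delta_n)$ and $\sigma_n(s)$ generate a non-elementary discrete group. Since $\sigma_n(s)$ is bounded, this contradicts J{\o}rgensen's inequality \cite{Jor}.
\end{proof}

\section{A local-to-global principle for discreteness}\label{s-local}

Let $\mathcal B\subset\Hom(\Gamma,G)$ be the compact set of $\eps$-thick representations with $|\id,o|_\rho\leq R$, and let $\mathcal K\subset\mathcal B$ be the set of Kleinian ones. If $\rho$ is $\eps$-thick, its normalizations at frames of size at most $R$ belong to $\mathcal B$. We call them the \emph{bounded normalizations} of $\rho$.

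\begin{theorem}\label{t-local}
There is an open neighbourhood $\mathcal O$ of $\mathcal K$ in $\Hom(\Gamma,G)$ such that every $\eps$-thick representation whose bounded normalizations all lie in $\mathcal O$ is discrete and faithful.
\end{theorem}

\subsection{The graph of frames}
Let $D$ be given by Proposition \ref{p-convex} and fix an integer $r\geq\max(2D+1,R)$. Let $\Phi$ be given by Proposition \ref{p-proper} for this $r$. We enlarge $\Phi$ so that it is symmetric and contains the identity and the inner automorphisms $c_s$, $s\in\mathcal S$. Here $c_\gamma(\delta)=\gamma\delta\gamma^{-1}$.

\begin{definition}
For an $\eps$-thick representation $\rho$, let $\mathcal G_\rho$ be the graph whose vertices are the frames of size at most $R$ for $\rho$, with an edge between $(\phi,p)$ and $(\psi,q)$ when
\[\phi^{-1}\psi\in\Phi\quad\text{and}\quad d(p,q)\leq r~.\]
We write $d_{\mathcal G}$ for the combinatorial distance, which may be infinite.
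\end{definition}

This graph is non-empty by Lemma \ref{l-frame}. It is compatible with normalization: if $\rho'=g(\rho\circ\phi_0)g^{-1}$, then $(\phi,p)\mapsto(\phi_0^{-1}\phi,gp)$ is an isomorphism from $\mathcal G_\rho$ to $\mathcal G_{\rho'}$. The group $\Gamma$ acts on $\mathcal G_\rho$ by automorphisms, through
\[\gamma\cdot(\phi,p)=(c_\gamma\circ\phi,\rho(\gamma)p)~.\]

\begin{lemma}\label{l-component}
The group $\Gamma$ preserves each connected component of $\mathcal G_\rho$.
\end{lemma}

\begin{proof}
Let $v=(\phi,p)$ be a vertex and let $s\in\mathcal S$. We have $c_{\phi(s)}\circ\phi=\phi\circ c_s$ and $d(p,\rho(\phi(s))p)\leq R\leq r$. So $\phi(s)\cdot v$ is adjacent to $v$. The elements $\phi(s)$ generate $\Gamma$.
\end{proof}

\subsection{Shortcuts}
We recall that local quasi-geodesics of $\Hb^3$ are quasi-geodesics \cite[Chapitre 3, Th\'eor\`eme 1.4]{CDP}. In the form that we need, there are an integer $m$ and a constant $\lambda$, depending only on $r$, such that every sequence $p_0,\dots,p_N$ in $\Hb^3$ satisfying
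\begin{equation}\label{e-local}
|i-j|-1\leq d(p_i,p_j)\leq r\,|i-j|\quad\text{whenever }|i-j|\leq m
\end{equation}
also satisfies $N\leq\lambda\,d(p_0,p_N)+\lambda$.

Fix an integer $M\geq mr+D+1$. We define $\mathcal O$ to be the set of representations $\rho$ for which there exists $\sigma\in\mathcal K$ such that
\begin{equation}\label{e-close}
\big|\,|\phi,q|_\rho-|\phi,q|_\sigma\big|<1\quad\text{for all }\phi\in\Phi^M\text{ and all $q$ with }d(o,q)\leq M~.
\end{equation}
These frames form a compact set, so $\mathcal O$ is open. It contains $\mathcal K$.

\begin{lemma}\label{l-shortcut}
Let $\rho$ be an $\eps$-thick representation whose bounded normalizations lie in $\mathcal O$. If two vertices $v=(\phi,p)$ and $v'=(\phi',p')$ of $\mathcal G_\rho$ satisfy $d_{\mathcal G}(v,v')\leq m$, then
\[d_{\mathcal G}(v,v')\leq d(p,p')+1~.\]
\end{lemma}

\begin{proof}
After normalizing, we may assume that $v=(\id,o)$ and $\rho\in\mathcal O$. Let $\sigma\in\mathcal K$ satisfy \eqref{e-close}. We find a short path for $\sigma$, and then check that it is also a path for $\rho$.

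We have $\phi'\in\Phi^m$ and $d(o,p')\leq mr$. By \eqref{e-close}, both $v$ and $v'$ have size at most $R+1$ for $\sigma$. Let $n=\max(1,\lceil d(o,p')\rceil)$, and let $x_0=o,x_1,\dots,x_n=p'$ be equally spaced points of $[o,p']$. For $0<i<n$, Proposition \ref{p-convex} gives a frame $w_i=(\psi_i,q_i)$ with
\[|\psi_i,q_i|_\sigma\leq R_0\quad\text{and}\quad d(x_i,q_i)\leq D~.\]
Set $w_0=(\psi_0,q_0)=v$ and $w_n=(\psi_n,q_n)=v'$. Then $d(q_i,q_{i+1})\leq 2D+1\leq r$. Proposition \ref{p-proper}, applied to $\sigma$, gives $\psi_i^{-1}\psi_{i+1}\in\Phi$.

It follows that $\psi_i\in\Phi^n\subset\Phi^M$ and $d(o,q_i)\leq mr+D\leq M$. So \eqref{e-close} applies to $w_i$, and $|\psi_i,q_i|_\rho\leq R_0+1=R$ for $0<i<n$. Thus all the $w_i$ are vertices of $\mathcal G_\rho$, and consecutive ones are equal or adjacent. Hence $d_{\mathcal G}(v,v')\leq n\leq d(p,p')+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-local}]
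Let $\rho$ be as in the statement and fix a vertex $v=(\phi,p)$ of $\mathcal G_\rho$. Let $\gamma\in\Gamma$. By Lemma \ref{l-component}, there is a shortest path $(\phi_i,p_i)_{0\leq i\leq N}$ from $v$ to $\gamma\cdot v$. Its subpaths are shortest paths, so Lemma \ref{l-shortcut} shows that the points $p_i$ satisfy \eqref{e-local}. Therefore
\[N\leq\lambda\,d(p,\rho(\gamma)p)+\lambda~,\qquad\text{while}\qquad\phi^{-1}\circ c_\gamma\circ\phi\in\Phi^N~.\]
The set $\Phi$ is finite and $\gamma\mapsto c_\gamma$ is injective. Hence, for each $T$, only finitely many $\gamma$ satisfy $d(p,\rho(\gamma)p)\leq T$. So $\rho$ has discrete image and finite kernel, and the kernel is trivial because $\Gamma$ is torsion-free.
\end{proof}

\section{Construction of mapping classes acting almost trivially}\label{s-construction}

The goal of this section is the following statement, in which the cover is uniform over a neighbourhood.

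\begin{proposition}\label{p-nonwandering}
Suppose that $\rho_0:\Gamma\to G$ is not discrete and faithful. Then there are an open neighbourhood $V$ of $\rho_0$ in $\Hom(\Gamma,G)$ and a finite index subgroup $\Gamma_1\subset\Gamma$ such that $\rho|_{\Gamma'}$ is not wandering, for every $\rho\in V$ and every finite index subgroup $\Gamma'\subset\Gamma_1$.
\end{proposition}

\subsection{A Zassenhaus lemma for the four-holed sphere}
Let $Z$ be a compact sphere with four holes, with a point $z_i$ on each boundary component, $0\leq i\leq 3$. For $i=1,2,3$, let $b_i$ be the boundary loop based at $z_i$, and let $t_i$ be disjoint arcs from $z_0$ to $z_i$. The fundamental groupoid of $Z$ based at $\{z_0,\dots,z_3\}$ is free on the $b_i$ and the $t_i$. Its representations into $G$ therefore form the complex manifold $\mathcal R=G^6$. We set $x_i=t_ib_it_i^{-1}$.

Let $\alpha$ and $\beta$ be the Dehn twists along two simple closed curves of $Z$ which intersect twice. They generate a free group $F$ of rank $2$, which maps isomorphically onto the pure mapping class group of the four-punctured sphere. In particular $F$ acts faithfully on the isotopy classes of non-peripheral simple closed curves of $Z$ (see \cite{FM}). The group $F$ acts on $\mathcal R$ by biholomorphisms fixing the trivial representation $\mathbf 1$.

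The next lemma is an instance of Ghys' argument \cite{Ghy}; compare \cite{RR}.

\begin{lemma}\label{l-ghys}
There are an open neighbourhood $U$ of $\mathbf 1$ in $\mathcal R$ and non-trivial elements $f_n\in F$, with $f_n$ in the $n$-th derived subgroup of $F$, such that $f_n$ converges to the identity uniformly on $U$.
\end{lemma}

\begin{proof}
Write $[f,g]=fgf^{-1}g^{-1}$, and define
\[(f_0,g_0)=([\alpha,\beta],[\alpha,\beta^{-1}])~,\qquad(f_{n+1},g_{n+1})=([f_n,g_n],[f_n,g_n^{-1}])~.\]
If $f,g$ freely generate a free group, then $[f,g]$ and $[f,g^{-1}]$ do not commute, so they also freely generate a free group. Hence $f_n\neq 1$, and $f_n$ lies in the $n$-th derived subgroup.

An element of $F$ fixes each $b_i$ and sends $t_i$ to $u_it_i$, where $u_i$ is a word in $x_1,x_2,x_3$. Its differential at $\mathbf 1$ thus has the form $(b,t)\mapsto(b,t+Lb)$ for some linear map $L$. Such maps commute, so $f_0$ and $g_0$ are tangent to the identity at $\mathbf 1$.

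In a holomorphic chart centered at $\mathbf 1$, set
\[\|f\|_s=\sup_{|z|\leq s}\max\big(|f(z)-z|,|f^{-1}(z)-z|\big)~.\]
After rescaling the chart, we may assume that it contains the ball of radius $3$ and that $\|f_0\|_2,\|g_0\|_2\leq 1/32$.

\begin{claim}
If $\|f\|_s,\|g\|_s\leq\eta$ and $0<\tau<s-3\eta$, then $\|[f,g]\|_{s-\tau-3\eta}\leq 2\eta^2/\tau$.
\end{claim}

Write $f=\id+u$ and $g=\id+v$. By Cauchy's estimate, $u$ and $v$ are $(\eta/\tau)$-Lipschitz on the ball of radius $s-\tau$. For $|z|\leq s-\tau-\eta$ we get
\[|fg(z)-gf(z)|\leq|u(z+v(z))-u(z)|+|v(z+u(z))-v(z)|\leq 2\eta^2/\tau~.\]
For $|w|\leq s-\tau-3\eta$, apply this to $z=f^{-1}g^{-1}(w)$ to obtain $|[f,g](w)-w|\leq 2\eta^2/\tau$. Exchanging $f$ and $g$ gives the same bound for the inverse. This proves the claim.

Now take $\eta_n=4^{-n}/32$ and $\tau_n=2^{-n}/4$. Then $2\eta_n^2/\tau_n\leq\eta_{n+1}$ and $\sum_n(\tau_n+3\eta_n)<1$. By induction, $\|f_n\|_{s_n}$ and $\|g_n\|_{s_n}$ are at most $\eta_n$, where $s_n=2-\sum_{i<n}(\tau_i+3\eta_i)>1$. So we can take for $U$ the open unit ball.
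\end{proof}

We fix an open neighbourhood $\Omega=\Omega^{-1}$ of the identity in $G$ such that $U$ contains every representation with $b_i\in\Omega$ and $t_i=1$ for all $i$.

\begin{lemma}\label{l-sphere}
Let $S_1$ be a closed oriented surface containing $Z$ as a $\pi_1$-injective subsurface, and let $\Gamma_1=\pi_1(S_1,z_0)$. If $\rho:\Gamma_1\to G$ sends $x_1,x_2,x_3$ into $\Omega$, then $\rho|_{\Gamma'}$ is not wandering, for every finite index subgroup $\Gamma'\subset\Gamma_1$.
\end{lemma}

\begin{proof}
Extend the elements of $F$ by the identity outside $Z$. This gives a homomorphism $F\to\Aut(\Gamma_1)$. The induced map $F\to\Out(\Gamma_1)$ is injective, because non-peripheral curves of $Z$ that are isotopic in $S_1$ are isotopic in $Z$.

The group $\Aut(\Gamma_1)$ permutes the finitely many subgroups with the same index as $\Gamma'$. So there is $N\geq 1$ such that every $f_n^N$ preserves $\Gamma'$.

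Extend $\rho$ to the fundamental groupoid of $S_1$ based at $\{z_0,\dots,z_3\}$ by setting $\rho(t_i)=1$. Its restriction to $Z$ is a point of $U$. By Lemma \ref{l-ghys}, $f_n^N\cdot\rho$ converges to $\rho$ on the groupoid of $Z$. The two representations agree on paths that avoid the interior of $Z$. By van Kampen's theorem, $f_n^N\cdot\rho\to\rho$ on $\Gamma_1$, and in particular on $\Gamma'$.

The elements $f_n^N$ are non-trivial, and the derived series of $F$ has trivial intersection. Hence they define infinitely many classes in $\Out(\Gamma_1)$. Roots are unique in $\Gamma_1$, so an automorphism of $\Gamma_1$ is determined by its restriction to $\Gamma'$. The $f_n^N$ therefore define infinitely many classes in $\Out(\Gamma')$, and $\rho|_{\Gamma'}$ is not wandering.
\end{proof}

\subsection{Four-holed spheres in finite covers}

\begin{proof}[Proof of Proposition \ref{p-nonwandering}]
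There is a sequence of distinct elements $u_n\in\Gamma$ with $\rho_0(u_n)\to 1$. Indeed, either the image of $\rho_0$ is not discrete, or its kernel is infinite.

Identify $\Gamma$ with a cocompact Fuchsian group and fix $y\in\Hb^2$. For $u\neq 1$, let $P(u)$ be the closed half-plane of points at least as close to $uy$ as to $y$. The half-planes $P(u)$ and $P(u^{-1})$ are disjoint, and $u$ maps the complement of $P(u^{-1})$ onto the interior of $P(u)$. After extracting a subsequence, $u_n^{\pm1}y$ converges to a point $\xi^\pm\in\partial\Hb^2$, and the half-planes $P(u_n^{\pm1})$ shrink to $\xi^\pm$.

Choose three half-planes $P_1,P_2,P_3$ with disjoint closures in $\Hb^2\cup\partial\Hb^2$. For each $i$, choose $h_i\in\Gamma$ sending both $\xi^+$ and $\xi^-$ into the open boundary arc of $P_i$. One can take a high power of an element whose attracting point is in this arc and whose repelling point is not $\xi^\pm$. Fix $n$ so large that, for $i=1,2,3$,
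\[h_iP(u_n^{\pm1})\subset P_i\quad\text{and}\quad\rho_0(y_i)\in\Omega~,\qquad\text{where }y_i=h_iu_nh_i^{-1}~.\]

By ping-pong, the $y_i$ freely generate a subgroup $H$, and the complement of the six half-planes $h_iP(u_n^{\pm1})$ is a fundamental domain for $H$. Its six sides are glued in adjacent pairs. So $H\backslash\Hb^2$ is a sphere with four ends, and the $y_i$ are represented by simple loops around three of the ends, which meet only at the base point. A compact core of this surface can thus be identified with $Z$, in such a way that $x_1,x_2,x_3$ are $y_1^{\pm1},y_2^{\pm1},y_3^{\pm1}$ in some order.

By Scott's theorem \cite{Sco}, there is a finite index subgroup $\Gamma_1\subset\Gamma$ containing $H$ such that this core embeds in $S_1=\Gamma_1\backslash\Hb^2$. Let $V$ be the open set of representations that send $y_1,y_2,y_3$ into $\Omega$. The proposition now follows from Lemma \ref{l-sphere}.
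\end{proof}

\section{Mapping class group dynamics}\label{s-mcg}

\subsection{Wandering representations}
We first recall why degenerate groups do not wander. This is due to Souto--Storm \cite{SS} and Lee \cite{Lee}; we include the short argument.

\begin{lemma}\label{l-boundary}
A wandering Kleinian representation of a closed oriented surface group is quasifuchsian.
\end{lemma}

\begin{proof}
Let $\sigma$ be Kleinian and not quasifuchsian. It is a smooth point of the representation variety. Let $W$ be a small ball around it. By (K6), $W$ contains a quasifuchsian representation $\sigma'$.

We claim that some representation in $W$ sends an essential simple closed curve to an element of finite order. If $\sigma$ has a parabolic, then by (K2) it has a simple one, say $\gamma$. The holomorphic function $\tr^2\gamma$ is not constant on $W$ and equals $4$ at $\sigma$, so it takes the value $4\cos^2(\pi/q)$ for some large integer $q$. If $\sigma$ has no parabolics, (K5) gives distinct simple closed curves $\gamma_n$ such that $\tr^2\gamma_n$ is bounded at $\sigma$. These functions tend to infinity at $\sigma'$, so they do not form a normal family on $W$. By Montel's theorem one of them takes the value $0$ or $1$. This proves the claim.

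The class of the representation so obtained is fixed by a power of a Dehn twist. Hence classes with infinite stabilizer accumulate on that of $\sigma$, and $\sigma$ is not wandering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-virtual}]
Let $\mathcal O$ be given by Theorem \ref{t-local}. The set $\mathcal B\setminus\mathcal O$ is compact and contains no Kleinian representation. So it is covered by finitely many open sets $V_1,\dots,V_l$ given by Proposition \ref{p-nonwandering}, with associated subgroups $\Gamma_1,\dots,\Gamma_l$. Let $\Gamma'$ be a characteristic subgroup of finite index contained in all the $\Gamma_i$.

The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold for any finite index subgroup. Assume that $\rho$ is $\eps$-thick and that $\rho|_{\Gamma'}$ is wandering. Let $\rho'=g(\rho\circ\phi)g^{-1}$ be a bounded normalization of $\rho$. Since $\phi$ preserves $\Gamma'$, the class of $\rho'|_{\Gamma'}$ is in the $\Out(\Gamma')$-orbit of the class of $\rho|_{\Gamma'}$, so it is wandering. Hence $\rho'$ lies in none of the $V_i$, and therefore $\rho'\in\mathcal O$.

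By Theorem \ref{t-local}, $\rho$ is Kleinian. By Lemma \ref{l-boundary}, $\rho|_{\Gamma'}$ is quasifuchsian, and so is $\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-subflow}]
Let $S'\to S$ be the cover associated to $\Gamma'$, and let $\mathcal F\subset T^1S$ be the image of the Birman--Series set of $S'$. It is closed, and it has Hausdorff dimension $1$ by \cite{BS}. It is invariant under the mapping class group because $\Gamma'$ is characteristic. If $\rho$ is Anosov in restriction to $\mathcal F$, then pulling back the dominated splitting shows that $\rho|_{\Gamma'}$ is simple Anosov, and Theorem \ref{t-virtual} applies. Conversely, a quasifuchsian representation is Anosov along every closed subflow.
\end{proof}

\subsection{Curves with few self-intersections}

\begin{proof}[Proof of Theorem \ref{t-loop}]
A representation that is not Kleinian sends some $w\neq 1$ to an element of translation length less than $\eps$. For fixed $w$ this is an open condition. Since $\mathcal B\setminus\mathcal O$ is compact, there is a finite set $E\subset\Gamma\setminus\{1\}$ such that every $\rho'\in\mathcal B\setminus\mathcal O$ satisfies $\ell(\rho'(w))<\eps$ for some $w\in E$. Choose $k$ so that each element of $E$ is represented by a curve with at most $k$ self-intersections.

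Let $\rho$ be a representation that is not Kleinian. If $\rho$ is not $\eps$-thick, a simple curve has the required property. Otherwise, by Theorem \ref{t-local}, some bounded normalization $g(\rho\circ\phi)g^{-1}$ lies in $\mathcal B\setminus\mathcal O$. Then $\ell(\rho(\phi(w)))<\eps$ for some $w\in E$, and $\phi(w)$ has at most $k$ self-intersections.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-finite}]
Take $\eps\leq\eps_0$. If all essential curves with at most $k$ self-intersections have translation length at least $\eps$, then the representation is Kleinian by Theorem \ref{t-loop}. By (K2), all its non-trivial elements then have translation length at least $\eps$. The converse is immediate.
\end{proof}

\subsection{Double covers}

\begin{proof}[Proof of Proposition \ref{p-double}]
Statement (1) implies (2) because being quasifuchsian passes to subgroups of finite index. Assume (2), and let $\rho$ be simple Anosov. Then $\rho|_N$ is simple Anosov for every normal subgroup $N$ whose index is a power of $2$, since the associated cover is a tower of double covers.

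Let $\gamma\in\Gamma\setminus\{1\}$ be an element that is not a proper power, and let $A\subset\Hb^2$ be its axis. The elements $g$ such that $gA$ crosses $A$ form finitely many double cosets $\langle\gamma\rangle g_i\langle\gamma\rangle$, and no $g_i$ commutes with $\gamma$. The group $\Gamma$ is residually free \cite{Bau}, hence residually a finite $2$-group. So we can choose $N$ as above containing none of the commutators $[g_i,\gamma]$. Then $N$ meets none of the double cosets, and $A$ projects to a simple closed geodesic of $N\backslash\Hb^2$. Thus $\rho(\gamma)$ is loxodromic.

It follows that every simple Anosov representation is faithful. These representations form an open set, and by Sullivan's stability theorem \cite{Sul} a representation of $\Gamma$ with a neighbourhood of faithful representations is quasifuchsian.
\end{proof}

\end{document}
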